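# The slice tower in closed form, and the slices of all Eilenberg–Mac Lane spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ullman determined the slice tower of $\Sigma^{\pm1}\mathrm HM$ for every finite group $G$ and Mackey functor $M$. We determine the slice tower of $\Sigma^n\mathrm HM$ for every integer $n$. For an arbitrary $G$-spectrum, we give non-recursive formulas for the homotopy Mackey functors of the slice tower and of the slices. We also find, for each $G$ and $n$, exactly which positions in the slice spectral sequence of $\Sigma^n\mathrm HM$ can be nonzero, and the optimal connectivity bound for slice covers.

## 1. Introduction

Let $G$ be a finite group. We use the regular slice filtration of [U1], with cofiber sequences $P_kX\to X\to P^{k-1}X$, where $P_kX\ge k$ and $P^{k-1}X<k$. Put $P_a^bX=\operatorname{cofib}(P_{b+1}X\to P_aX)$. Postnikov truncations are written $\tau_{\ge i}$ and $\tau_{\le i}$, and "$n$-connective" means $\underline\pi_j=0$ for $j<n$.

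For a Mackey functor $M$ and a real number $c$, let $\mathrm{Fil}^cM$ consist of the elements that restrict to zero on all subgroups of order less than $c$. This is Hill's filtration [H].

### Previous results

* The main theorem of [U1], conjectured by Hill, is $P_k\Sigma\mathrm HM\simeq\Sigma\mathrm H(\mathrm{Fil}^kM)$. That paper also treats $\Sigma^{-1}\mathrm HM$, and shows that $P_k$ preserves $n$-connectivity for $n\le1$.
* Ullman's thesis [U2] identifies regions of the slice spectral sequence with the homotopy fixed point and homotopy orbit spectral sequences. Meier, Shi and Zeng [MSZ] compare further regions with localized slice spectral sequences.
* Hill and Yarnall [HY] characterize slice connectivity by geometric fixed points, and determine slices for $C_p$.
* Wilson [W] describes the category of $k$-slices, and an individual slice as an object of that category, algebraically for all $G$. His gluing approach also describes truncations recursively over subgroups.
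* For $|n|\ge2$ and groups other than $C_p$, the explicit towers of $\Sigma^n\mathrm HM$ that I know concern particular groups and coefficients. The main cases are $\underline{\mathbb Z}$ for cyclic $p$-groups [Y], $\underline{\mathbb F}_2$ and $\underline{\mathbb Z}$ for $C_2\times C_2$ [GY, S], and $\underline{\mathbb Z}$ for $Q_8$ [GS].

This account is from memory. To my knowledge, Theorems 1–3 and their negative-degree versions in §6 are new.

### All Eilenberg–Mac Lane spectra

For $k\ge1$ and $j\in\mathbb Z$, define the finite $G$-set
$$T_j^k=\coprod_{H\le G,\ j|H|<k}G/H .$$
It is empty exactly when $j\ge k$.

For a finite $G$-set $T$, put $M_T=M(T\times-)$, and let $\eta:M\to M_T$ be restriction along the projection. Fix $n\ge1$ and define
$$Q_n^k=M,\qquad Q_{j-1}^k=\operatorname{coker}\big(\eta:Q_j^k\to(Q_j^k)_{T_j^k}\big)\quad(1\le j\le n).$$
Since $(-)_T$ is exact, these have the closed form
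$$Q_i^k=\operatorname{coker}\Big(\bigoplus_{j=i+1}^nM_{T^k_{i+1}\times\cdots\widehat{T^k_j}\cdots\times T^k_n}\longrightarrow M_{T^k_{i+1}\times\cdots\times T^k_n}\Big).$$
Let $R^k$ be the chain complex, in degrees $n,\dots,1,0$,
$$(Q^k_n)_{T^k_n}\to(Q^k_{n-1})_{T^k_{n-1}}\to\cdots\to(Q^k_1)_{T^k_1}\to Q^k_0 .$$
Each differential is the quotient map followed by $\eta$, except the last, which is the quotient map.

**Theorem 1.** *Let $M$ be any Mackey functor and let $n,k\ge1$.*

*(a) We have $P^{k-1}\Sigma^n\mathrm HM\simeq\mathrm HR^k$. The maps of the tower are the surjections $R^{k+1}\to R^k$ given by restriction along $T_j^k\subseteq T_j^{k+1}$. Hence*
$$P_k^k\Sigma^n\mathrm HM\simeq\mathrm H\ker(R^{k+1}\to R^k).$$

*(b) For $1\le i\le n$, compatibly with the maps of the tower,*
$$\underline\pi_iP_k\Sigma^n\mathrm HM\cong\mathrm{Fil}^{k/i}Q_i^k .$$
*All other homotopy Mackey functors of $P_k\Sigma^n\mathrm HM$ vanish.*

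The case $n=1$ is Ullman's theorem.

### All spectra

Define finite $G$-complexes
$$J_i^k=T_i^k*T_{i+1}^k*\cdots*T_{k-1}^k,\qquad W_i^k=\operatorname{cofib}\big((J_i^k)_+\to S^0\big).$$
The join is empty when $i\ge k$. We have $J_i^k\subseteq J_{i'}^{k'}$ when $k\le k'$ and $i\ge i'$. Write $\underline X^{-i}(A,B)=\underline\pi_iF(A_+/B_+,X)$. The maps in the formulas below are induced by these inclusions.

**Theorem 2.** *Let $X$ be any $G$-spectrum, $k\ge1$ and $1\le a\le b$. The following hold naturally in $X$.*

*(a) For all $i$,*
$$\underline\pi_iP_kX\cong\operatorname{im}\big(\underline\pi_iF(W_i^k,X)\to\underline\pi_iF(W_{i+1}^k,X)\big).$$
*Its image in $\underline\pi_iX$ is the kernel of $\underline\pi_iX\to\underline X^{-i}(J_i^k)$.*

*(b) For all $i$,*
$$\underline\pi_iP_a^bX\cong\operatorname{im}\big(\underline X^{-i}(J_{i-1}^{b+1},J_i^a)\to\underline X^{-i}(J_i^{b+1},J_{i+1}^a)\big).$$

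*(c) For $r\ge0$, the $E_{r+2}$-page of the slice spectral sequence in stem $i\ge1$ and slice degree $k$ is*
$$\operatorname{im}\big(\underline X^{-i}(J_{i-1}^{k+r+1},J_i^k)\to\underline X^{-i}(J_i^{k+1},J_{i+1}^{\max(k-r,1)})\big).$$

*(d) Put $Y_i=F(W_i^k,X)$ and $Z_i=\operatorname{fib}\big(Y_{i+1}\to\tau_{\le i}(Y_{i+1}/Y_i)\big)$. Then $P_kX$ is the homotopy colimit of*
$$\tau_{\ge1}Z_1\leftarrow\tau_{\ge2}Z_1\to\tau_{\ge2}Z_2\leftarrow\tau_{\ge3}Z_2\to\cdots\to\tau_{\ge k}Z_k .$$

Parts (a)–(c) involve only the $X$-cohomology of explicit finite complexes. They require no truncation of $X$ and leave no extension problems.

### Exact vanishing regions

A *primary section* of $G$ is a pair $N\trianglelefteq H\le G$ such that $H/N$ is a $p$-group for some prime $p$.

**Theorem 3.** *Let $n,k\ge1$.*

*(a) For $i<n$, the following are equivalent:*

1. *$\underline\pi_iP_kX\ne0$ for some $n$-connective $X$;*
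2. *$\underline\pi_iP_k\Sigma^n\mathrm HM\ne0$ for some $M$;*
3. *some primary section satisfies $n|N|<k\le i|H|$.*

*(b) There is an $M$ with $\underline\pi_iP_k^k\Sigma^n\mathrm HM\ne0$ if and only if one of the following holds:*

* *(α) $i=n$ and $k=n|L|$ for some subgroup $L$;*
* *(β) $i<n$ and some primary section satisfies $n|N|=k<(i-1)|H|$;*
* *(γ) $i<n$, some primary section satisfies $n|N|<k\le i|H|$, and $k=m|L|$ for a subgroup $N\le L\le H$ and an integer $i\le m\le n$.*

**Corollary 4.** *Let $G\ne1$ and $n\ge1$.*

*(a) Let $q$ be the largest prime power dividing $|G|$. Every slice cover of an $n$-connective spectrum is $(\lfloor n/q\rfloor+1)$-connective. This is optimal for every $G$ and $n$.*

*(b) The $k$-slice of $\Sigma^n\mathrm HM$ is nonzero for some $M$ exactly when either $k=n|H|$ for some subgroup $H$, or $k$ is a multiple of $|H|$ with $n|N|<k<n|H|$ for some $N\trianglelefteq H\le G$ with $[H:N]$ prime.*

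For example, when $G=A_5$, no $\Sigma^n\mathrm HM$ has a slice in the range $12n<k<60n$.

## 2. Known tools

**(T1)** [HY] We have $X\ge k$ if and only if $\Phi^HX$ is $\lceil k/|H|\rceil$-connective for every $H$.

**(T2)** A spectrum $X$ is $n$-connective if and only if every $\Phi^HX$ is. This is standard isotropy separation.

**(T3)** [U2, HY] For $k\ge1$, we have $X\ge k$ if and only if $\pi_j^HX=0$ whenever $j|H|<k$. Indeed, by (T1) and (T2), both conditions say that the restriction of $X$ to each $H$ is $\lceil k/|H|\rceil$-connective.

**(T4)** [U1, Theorem 6.1] For $k\ge1$, we have $X\le-k$ if and only if $\pi_{-j}^HX=0$ whenever $j|H|<k$.

**(T5)** [U1, §4] Slice truncations commute with restriction. For $N\trianglelefteq G$, the pullback $\phi_N^*Y$ of a $G/N$-spectrum has $\pi_*^H\phi_N^*Y=\pi_*^{H/N}Y$ if $H\supseteq N$, and zero otherwise. Moreover,
$$P_k\phi_N^*Y\simeq\phi_N^*P_{\lceil k/|N|\rceil}Y.$$

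**(T6)** [D] Let $O^p(H)$ be the smallest normal subgroup of $H$ with $p$-group quotient. The localized Burnside ring $\pi_0^GS_{(p)}$ has orthogonal idempotents $e_N$ with sum $1$, indexed by conjugacy classes of subgroups with $N=O^p(N)$. The degree of $\Phi^He_N$ is $1$ if $O^p(H)$ is conjugate to $N$, and $0$ otherwise.

We also use the standard exact realization functor $\mathrm H$ from the bounded derived category of Mackey functors to $G$-spectra [BBD, §3.1]. It satisfies $\underline\pi_*\mathrm HC=H_*C$.

## 3. Proof of Theorem 1

The complex $R^k$ is modelled on the usual relatively injective resolution of a Mackey functor. The difference is that the $G$-set changes at each step.

The map $\eta:M\to R_n^k$ gives a map $\Sigma^n\mathrm HM\to\mathrm HR^k$. We show that its target is $<k$ and its fiber is $\ge k$.

**The target.** Let $Y\ge k$. By (T3), $Y$ is $(j+1)$-connective on each subgroup $H$ with $j|H|<k$. Hence $(T_j^k)_+\wedge Y$ is $(j+1)$-connective. For $1\le j\le n$ this gives
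$$[Y,\Sigma^j\mathrm HR_j^k]=[(T_j^k)_+\wedge Y,\Sigma^j\mathrm HQ_j^k]=0 .$$
Also $[Y,\mathrm HQ_0^k]=0$, because $Y$ is $1$-connective. The spectrum $\mathrm HR^k$ is a finite extension of the $\Sigma^j\mathrm HR^k_j$, so it is $<k$.

**The fiber.** The fiber realizes the augmented complex
$$M\to R_n^k\to\cdots\to R_1^k\to Q_0^k,$$
with $M$ in degree $n$. By construction, its homology in degree $i$ is $\ker\big(\eta:Q_i^k\to(Q_i^k)_{T_i^k}\big)$ for $1\le i\le n$, and is zero otherwise.

The stabilizers in a subgroup $H$ of the points of $T_i^k$ are exactly the subgroups of $H$ of order less than $k/i$. So this kernel is $\mathrm{Fil}^{k/i}Q_i^k$. It vanishes at $G/H$ when $i|H|<k$, so the fiber is $\ge k$ by (T3).

This identifies $P_k$ and $P^{k-1}$.

**The maps.** Restriction along $T_j^k\subseteq T_j^{k+1}$ is projection onto a direct summand and commutes with $\eta$. By descending induction on $j$, it gives surjections $Q_j^{k+1}\to Q_j^k$ and $R_j^{k+1}\to R_j^k$. These form a map of augmented complexes that is the identity on $M$. The universal properties of the truncations identify the induced maps with those of the slice tower. ∎

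**A check against a known case.** Take $G=C_2$, $M=\underline{\mathbb Z}$ and $n<k\le2i$. Then $T_j^k=C_2$ for $i\le j\le n$. Let $\mathbb Z_-$ be the sign module.

The functor $Q_{n-1}^k$ has values $0$ at $G/G$ and $\mathbb Z_-$ at $G/1$. For $2\le s\le n-i$, the functor $Q^k_{n-s}$ is the coinvariant Mackey functor of $\mathbb Z_-^{\otimes s}$. So $\pi_i^GP_k$ is $\mathbb Z/2$ when $n-i\ge3$ is odd, and is zero otherwise. This recovers the known fact that, for $n\geq 1$, $\Sigma^n\mathrm H\underline{\mathbb Z}$ is a slice exactly when $n\le6$.

## 4. Proof of Theorem 2

Expressing a truncation as an image follows the pattern of Deligne's décalage and Bondarko's virtual $t$-truncations [B]. The geometric input that makes it work here is the following property of the joins.

**Lemma 5.** *Let $k\ge1$ and $i\in\mathbb Z$.*

*(i) If $Y\ge k$, then $\underline Y^{-i}(J_i^k)=0$.*

*(ii) We have $\Sigma^iW_i^k\ge k$. Hence $\underline\pi_iF(W_i^k,Z)=0$ whenever $Z<k$.*

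*Proof.* (i) A $d$-simplex of $J_i^k$ has its vertices in $d+1$ different factors of the join. Its stabilizer therefore fixes it pointwise, and one vertex lies in some $T_j^k$ with $j\ge i+d$. Thus every subgroup $L$ of the stabilizer satisfies $(i+d)|L|<k$. By (T3), $\pi_{i+d}^LY=0$. Induction over the skeleta proves the claim.

(ii) The space $W_i^k$ is the smash product, over $i\le j<k$, of the cofibers of $(T_j^k)_+\to S^0$. If $i\le j<\lceil k/|H|\rceil$, then $(T_j^k)^H$ is nonempty, so the $H$-fixed space of the $j$th factor is connected. Hence $\Phi^H\Sigma^iW_i^k$ is $\lceil k/|H|\rceil$-connective, and (T1) applies. The last assertion follows because smashing with $G/L_+$ preserves the condition $\ge k$. ∎

For a sequence of $G$-spectra $A=(\cdots\to A_i\to A_{i+1}\to\cdots)$, put
$$\Gamma_iA=\operatorname{im}(\underline\pi_iA_i\to\underline\pi_iA_{i+1}).$$
Call $A$ *negligible* if $\underline\pi_iA_i=0$ for all $i$.

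**Lemma 6.** *A map of sequences $A\to B$ with negligible cofiber induces an isomorphism on every $\Gamma_i$.*

*Proof.* By the long exact sequences, $\underline\pi_iA_i\to\underline\pi_iB_i$ is surjective and $\underline\pi_iA_{i+1}\to\underline\pi_iB_{i+1}$ is injective. So the map of images is both surjective and injective. ∎

**Proof of (a).** Consider the maps of sequences
$$F(W_\bullet^k,X)\longleftarrow F(W_\bullet^k,P_kX)\longrightarrow P_kX,\tag{1}$$
where the last sequence is constant. Their cofibers are $F(W_\bullet^k,P^{k-1}X)$ and $F((J_\bullet^k)_+,P_kX)$. Both are negligible by Lemma 5, so Lemma 6 gives the isomorphism.

All three sequences map compatibly to $X$. So the image of $\underline\pi_iP_kX$ in $\underline\pi_iX$ equals that of $\underline\pi_iF(W_i^k,X)$. By exactness, this is the stated kernel.

**Proof of (b).** Put $c=b+1$, $Y=P_a^bX$ and $K_i=(J_{i-1}^c)_+/(J_i^a)_+$. The right side of (b) is $\Gamma_iF(K_\bullet,X)$. There are cofiber sequences
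$$(J_{i-1}^c)_+\to K_i\to\Sigma(J_i^a)_+,\tag{2}$$
$$\Sigma^{-1}W_{i-1}^c\to K_i\to W_i^a,\tag{3}$$
the second by the octahedral axiom. Consider
$$F(K_\bullet,X)\leftarrow F(K_\bullet,P_aX)\to F(K_\bullet,Y)\leftarrow F(W_\bullet^a,Y)\to Y.\tag{4}$$
Each of the four maps has negligible cofiber.

1. The first cofiber is $F(K_\bullet,P^{a-1}X)$. It is negligible because $\Sigma^iK_i\ge a$, by (3) and Lemma 5(ii).
2. The second is $F(K_\bullet,\Sigma P_cX)$. By (2), the group $\underline\pi_i$ of its $i$th term lies in an exact sequence between $\underline{P_cX}^{-i}(J_i^a)$ and $\underline{P_cX}^{-(i-1)}(J_{i-1}^c)$. Both vanish by Lemma 5(i).
3. The third has $i$th term $F(\Sigma^{-1}W_{i-1}^c,Y)$. Its $\underline\pi_i$ vanishes by Lemma 5(ii), since $Y<c$.
4. The fourth is $F((J_\bullet^a)_+,Y)$. It is negligible by Lemma 5(i), since $Y\ge a$.

Lemma 6 now proves (b).

**Proof of (c).** As for any tower, the term in question is
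$$\operatorname{im}\big(\underline\pi_iP_k^{k+r}X\to\underline\pi_iP_{k-r}^kX\big).$$
A spectrum that is $\le0$ has no homotopy in positive degrees. Since $i\ge1$, we may therefore replace $k-r$ by $\max(k-r,1)$.

The diagram (4) is compatible with decreasing $a$ and $b$. By (b), the source above is a quotient of the first cohomology group in (c), and the target is a subobject of the second. Hence the two images agree.

**Proof of (d).** The map $Y_i\to Y_{i+1}$ factors as $Y_i\to Z_i\to Y_{i+1}$. These two maps have cofibers $\tau_{\ge i+1}(Y_{i+1}/Y_i)$ and $\tau_{\le i}(Y_{i+1}/Y_i)$. On $\underline\pi_i$, the first is therefore surjective and the second injective. Thus $\underline\pi_iZ_i=\Gamma_iY_\bullet$.

The composites $Z_i\to Y_{i+1}\to Z_{i+1}$ define the diagram in (d). Since $Z_k=X$, its colimit $D(X)$ has a natural map to $X$.

Let $D_i$ be the colimit of the part of the diagram starting at $\tau_{\ge i}Z_i$. Then $D_k=\tau_{\ge k}X$, and for $1\le i<k$ there is a cofiber sequence
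$$D_{i+1}\to D_i\to\Sigma^i\mathrm H\underline\pi_iZ_i .$$
By descending induction, $D_i$ is $i$-connective and $D_{i+1}=\tau_{\ge i+1}D_i$. So $D(X)=D_1$ is $1$-connective, and $\underline\pi_iD(X)=\Gamma_iY_\bullet$ for all $i\ge1$, compatibly with the maps to $\underline\pi_iX$.

The maps (1) are $\Gamma_*$-isomorphisms, so both maps in $D(X)\leftarrow D(P_kX)\to P_kX$ are equivalences. ∎

## 5. Proof of Theorem 3

### 5.1 The conditions are necessary

Let $E=e_NS_{(p)}$ be as in (T6). For finite $C$ we have $[C,E\wedge X]=e_N[C,X]_{(p)}$. Thus $E\wedge-$ preserves connectivity, Eilenberg–Mac Lane spectra, and the condition $<k$. It preserves the condition $\ge k$ by (T1). So it commutes with slice truncations.

A nonzero homotopy Mackey functor remains nonzero for some choice of $p$ and $N$. We may therefore replace the spectrum $X$ under consideration by $E\wedge X$.

Let $\mathcal B$ be the set of subgroups $L$ with $O^p(L)$ conjugate to $N$. The geometric fixed points of $X$ and of its truncations vanish outside $\mathcal B$. Choose $H\in\mathcal B$ of largest order, with $O^p(H)=N$. Then $N\trianglelefteq H$ is a primary section. Every member of $\mathcal B$ has the same order as some subgroup between $N$ and $H$.

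By (T1) and (T2) we have two facts.

* **(A)** If $X$ is $n$-connective, then $X\ge n|N|$.
* **(B)** If $l\ge1$, $Y$ is $P_lX$ or $P_l^lX$, and $\underline\pi_jY\ne0$, then $l\le j|H|$.

For part (a), suppose $X$ is $n$-connective, $i<n$ and $\underline\pi_iP_kX\ne0$. Then $P_kX\to X$ is not an equivalence, so $k>n|N|$ by (A). Also $k\le i|H|$ by (B). This proves 1⇒3. The implication 2⇒1 is trivial.

For part (b), let $X=\Sigma^n\mathrm HM$ and $Y=P_k^kX$, and suppose $\underline\pi_iY\ne0$. Choose $L$ of least order with $\pi_*^LY\ne0$. Then $\pi_*\Phi^LY=\pi_*^LY$, so $L\in\mathcal B$.

Put $s=\lfloor k/|L|\rfloor+1$. By (T3) and the minimality of $|L|$, we have $\tau_{\ge s}Y\ge k+1$. Its map to $Y$ is therefore null. So $\underline\pi_jY=0$ whenever $j|L|>k$.

Choose $m$ with $\pi_m^LY\ne0$. By (T3), $m|L|\ge k$. It follows that $k=m|L|$ and $i\le m$. Theorem 1(a) gives $m\le n$.

If $i=n$, this is (α). Suppose $i<n$. By (A), $k\ge n|N|$, and there are two cases.

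* If $k>n|N|$, then (B) gives (γ), after replacing $L$ by a subgroup of the same order between $N$ and $H$.
* If $k=n|N|$, then $P_kX=X$, so $\underline\pi_iY\cong\underline\pi_{i-1}P_{k+1}X$. Now (B) gives (β).

### 5.2 The conditions are sufficient

Every $H$-Mackey functor is a summand of the restriction of its induction to $G$. By (T5), it therefore suffices to construct an example on a subgroup.

For (α), take the $L$-Mackey functor with value $\mathbb Z/2$ at $L/L$ and zero at the other orbits. By (T5), $\Sigma^n\mathrm HM$ is an $n|L|$-slice.

In the remaining cases we may take $G=H$ and pull back from $H/N$. By (T5), this replaces $k$ by $\lceil k/|N|\rceil$, and the numerical conditions pass to the quotient. In (β) and (γ), $|N|$ divides $k$, so the $k$-slice is the pullback of the $k/|N|$-slice.

**We may thus assume that $N=1$ and that $G=H$ is a $p$-group.** All modules below are finite-dimensional over $\mathbb F=\mathbb F_p$.

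**Translation into representation theory.** For an $\mathbb FG$-module $V$, define the Mackey functor
$$\mathcal O(V)(S)=(\mathbb F[S]\otimes V)_G .$$
Transfers push forward basis elements, and restrictions sum over fibers. The functor $\mathcal O$ is right exact, and $\mathcal O(V)_T=\mathcal O(\mathbb F[T]\otimes V)$. The map $\eta$ is induced by
$$\nu:V\to\mathbb F[T]\otimes V,\qquad v\mapsto\sum_{t\in T}t\otimes v .$$

Let $\Omega_T=\operatorname{coker}(\nu:\mathbb F\to\mathbb F[T])$, the dual of Alperin's relative syzygy. Fix $1\le i<n$ and put
$$U^k=\Omega_{T_{i+1}^k}\otimes\cdots\otimes\Omega_{T_n^k}.$$
For a module $B$, take $M=\mathcal O(B^*)$. Then $Q_i^k=\mathcal O(U^k\otimes B^*)$. The dual of $(U\otimes B^*)_G$ is $\operatorname{Hom}_G(U,B)$, so Theorem 1(b) gives
$$\big(\pi_i^GP_k\Sigma^n\mathrm HM\big)^*\cong\Delta^k(B):=\frac{\operatorname{Hom}_G(U^k,B)}{\{g\nu: g\in\operatorname{Hom}_G(\mathbb F[T_i^k]\otimes U^k,B)\}}.\tag{5}$$
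The dual of the tower map is the map $\Delta^k(B)\to\Delta^{k+1}(B)$ given by precomposition with $\theta:U^{k+1}\to U^k$. Here $\theta$ is induced by the projections $\mathbb F[T_j^{k+1}]\to\mathbb F[T_j^k]$.

We detect nonzero classes by a standard trace argument from modular representation theory.

**Lemma 7.** *Let a $p$-group $L$ act on a finite set $T$ without fixed points. An endomorphism of an $\mathbb FL$-module that factors equivariantly through some $\mathbb F[T]\otimes V$ has trace zero.*

*Proof.* By cyclicity of the trace, it suffices to treat an equivariant endomorphism of $\mathbb F[T]\otimes V$. The traces of its diagonal blocks are constant on the orbits of $T$. Every orbit has size divisible by $p$. ∎

**Part (a), 3⇒2.** Assume $n<k\le i|G|$. For $i\le j\le n$, the set $T_j^k$ is nonempty and has no $G$-fixed point. Hence
$$\dim U^k=\prod_{j=i+1}^n(|T_j^k|-1)\equiv\pm1\pmod p.\tag{6}$$
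By Lemma 7, the identity of $U^k$ is nonzero in $\Delta^k(U^k)$. Taking $B=U^k$ in (5) gives $\pi_i^GP_k\Sigma^n\mathrm HM\ne0$.

**Case (β).** Here $k=n$ and $n<n+1\le(i-1)|G|$. Apply part (a) to the pair $(i-1,n+1)$, and use
$$\underline\pi_iP_n^n\Sigma^n\mathrm HM\cong\underline\pi_{i-1}P_{n+1}\Sigma^n\mathrm HM.$$

**Case (γ) with $m=i$.** Apply the construction in part (a) to the group $L$. It gives an $M$ with $\pi_i^LP_k\Sigma^n\mathrm HM\ne0$. Since $i|L|=k$, (T3) gives $\pi_i^LP_{k+1}\Sigma^n\mathrm HM=0$. So the $k$-slice has nonzero $\pi_i^L$.

**Case (γ) with $m>i$.** It suffices to find $B$ for which $\Delta^k(B)\to\Delta^{k+1}(B)$ is not injective. Then $\pi_i^GP_{k+1}\to\pi_i^GP_k$ is not surjective, so $\pi_i^GP_k^k\ne0$.

Since $k=m|L|$, the set $T_m^{k+1}$ has an $L$-fixed point, while $T_m^k$ has none. The fixed point splits $\nu$ over $L$, so $\mathbb F[T_m^{k+1}]\to\Omega_{T_m^{k+1}}$ has an $L$-equivariant section. Thus the $m$th tensor factor of $\theta$ factors $L$-equivariantly through $\mathbb F[T_m^k]$. By Lemma 7,
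$$\operatorname{tr}(\theta\sigma)=0\quad\text{for every }\sigma\in\operatorname{Hom}_G(U^k,U^{k+1}).\tag{7}$$

Define $B$ by the exact sequence
$$0\to U^{k+1}\xrightarrow{(\theta,-\nu)}U^k\oplus\big(\mathbb F[T_i^{k+1}]\otimes U^{k+1}\big)\xrightarrow{(f,h)}B\to0.\tag{8}$$
Since $f\theta=h\nu$, the class $[f]\in\Delta^k(B)$ maps to zero in $\Delta^{k+1}(B)$. It remains to show that $[f]\ne0$.

Suppose $f=g\nu$ for some $G$-map $g:\mathbb F[T_i^k]\otimes U^k\to B$. The sequence (8) splits over the stabilizer of each $t\in T_i^k\subseteq T_i^{k+1}$, by taking the coefficient of $t$. The source of $g$ is a sum of modules induced from these stabilizers. By Frobenius reciprocity, $g$ lifts to a $G$-map $(g_1,g_2)$ into the middle term of (8).

The map $(\mathrm{id}-g_1\nu,\,-g_2\nu)$ then lands in the kernel of $(f,h)$. Hence
$$\mathrm{id}_{U^k}=g_1\nu+\theta\sigma$$
for some $G$-map $\sigma:U^k\to U^{k+1}$. The right side has trace zero by Lemma 7 and (7). This contradicts (6), and completes the proof of Theorem 3. ∎

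All the Mackey functors constructed in this subsection have finite values.

### 5.3 Proof of Corollary 4

(a) An integer $k$ with $n|N|<k\le i|H|$ exists exactly when $n<i|H/N|$. The largest order of $H/N$ for a primary section is $q$, attained by a Sylow subgroup. By Theorem 3(a), a degree $i<n$ therefore occurs in some slice cover exactly when $i>n/q$. Degree $n$ occurs trivially.

(b) Cases (α) and (β) make $k$ equal to $n$ times the order of a subgroup. In case (γ), $|L|$ divides $k$ and $n|N|<k\le n|L|$. Refine $N\le L$ to a chain of normal inclusions of index $p$. One step $N'\trianglelefteq H'$ satisfies $n|N'|<k\le n|H'|$, and $|H'|$ divides $k$.

Conversely, the listed values of $k$ satisfy (α), or satisfy (γ) with $L=H$ and $i=m=k/|H|$. ∎

## 6. Negative degrees

The zero slice of $X$ is $\mathrm H\underline\pi_0X$, so only the negative half of the tower remains. Write $\underline X_j(A,B)=\underline\pi_j((A_+/B_+)\wedge X)$.

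**Theorem 8.** *Let $n,k\ge1$ and $1\le a\le b$.*

*(a) Put $C_n=M$, and let $C_{j-1}$ be the kernel of the transfer $(C_j)_{T_j^k}\to C_j$. Then $P_{1-k}\Sigma^{-n}\mathrm HM$ realizes the complex*
$$C_0\to(C_1)_{T_1^k}\to\cdots\to(C_n)_{T_n^k}$$
*in degrees $0,-1,\dots,-n$. For $1\le i\le n$,*
$$\underline\pi_{-i}P^{-k}\Sigma^{-n}\mathrm HM\cong\operatorname{coker}\big((C_i)_{T_i^k}\to C_i\big),$$
*and the other homotopy Mackey functors of $P^{-k}\Sigma^{-n}\mathrm HM$ vanish.*

*(b) For every $G$-spectrum $X$,*
$$\underline\pi_{-i}P^{-k}X\cong\operatorname{im}\big(\underline\pi_{-i}(W_{i+1}^k\wedge X)\to\underline\pi_{-i}(W_i^k\wedge X)\big),$$
$$\underline\pi_{-i}P_{-b}^{-a}X\cong\operatorname{im}\big(\underline X_{-i}(J_i^{b+1},J_{i+1}^a)\to\underline X_{-i}(J_{i-1}^{b+1},J_i^a)\big).$$

*(c) Theorem 3 remains true with $\Sigma^n$, $\underline\pi_iP_k$ and $\underline\pi_iP_k^k$ replaced by $\Sigma^{-n}$, $\underline\pi_{-i}P^{-k}$ and $\underline\pi_{-i}P_{-k}^{-k}$, and with "$n$-connective" replaced by "having no homotopy above degree $-n$".*

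*Proof.* (a) The terms of the complex realize to $\mathrm HC_0$ and the spectra $(T_j^k)_+\wedge\Sigma^{-j}\mathrm HC_j$. These are $\ge1-k$ by (T1), so the realization is $\ge1-k$.

The transfer maps this realization to $\Sigma^{-n}\mathrm HM$. By construction, the homotopy of the cofiber consists of the stated cokernels. If $i|H|<k$, then $T_i^k$ has an $H$-fixed point, so the transfer is surjective at $G/H$. The cofiber is therefore $\le-k$ by (T4).

(b) We use Brown–Comenetz duality, as in [U2]. Write $A^\vee=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$, and define $IX$ by $[Y,IX]=\pi_0^G(Y\wedge X)^\vee$. Then $\pi_j^HIX=(\pi_{-j}^HX)^\vee$ and $I(K\wedge X)=F(K,IX)$.

If $X\le-k$, then $IX\ge k$ by (T3) and (T4). If $X\ge1-k$ and $Y\ge k$, then $Y\wedge X$ is $1$-connective by (T1) and (T2), because
$$\lceil k/|H|\rceil+\lceil(1-k)/|H|\rceil\ge1.$$
So $X\ge 1-k$ implies $IX<k$. It follows that, for every $X$,
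$$IP^{-k}X\simeq P_kIX,\qquad IP_{-b}^{-a}X\simeq P_a^bIX.\tag{9}$$

With $Y=P_{-b}^{-a}X$, consider
$$W_\bullet^k\wedge X\to W_\bullet^k\wedge P^{-k}X\leftarrow P^{-k}X,$$
$$K_\bullet\wedge X\to K_\bullet\wedge P^{-a}X\leftarrow K_\bullet\wedge Y\to W_\bullet^a\wedge Y\leftarrow Y .$$
By (9), $I$ carries these to the diagrams (1) and (4) for $IX$. The functor $(-)^\vee$ is exact and detects isomorphisms. So every map above induces an isomorphism on the images in question.

(c) Necessity follows from (9) and Theorem 3, since $I\Sigma^{-n}\mathrm HM=\Sigma^n\mathrm H(M^\vee)$. For sufficiency, the examples $M$ of §5.2 have finite values, so $M^{\vee\vee}=M$. Their duals $M^\vee$ are therefore the required examples. ∎
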